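# The Reshetikhin condition for face models and unitary tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first derivative of a regular solution of the Yang–Baxter equation satisfies a cubic equation, the Reshetikhin condition. It was conjectured in the early 1980s that this condition is also sufficient. Sanatani, Shiraishi and Ishii recently proved this for spin chains with finite dimensional sites and diagonalizable Hamiltonian.

We prove the conjecture for bounded self-adjoint Hamiltonians of face models on any strongly connected graph, finite or infinite, and of chains in any rigid C\*-tensor category with simple unit. This covers restricted solid-on-solid models, the dynamical Yang–Baxter equation, the star-triangle relation, anyon chains, subfactor planar algebras, and spin chains with infinite dimensional sites. The solution converges in a disc whose radius depends only on the norm of the Hamiltonian. Examples show that neither self-adjointness nor boundedness can simply be omitted.

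## Introduction

The subject of this paper is the question of which Hamiltonians come from solutions of the Yang–Baxter equation

$$R_1(u)R_2(u+v)R_1(v)=R_2(v)R_1(u+v)R_2(u).\tag{1}$$

For a *vertex model*, $R(u)$ is an operator on $V\otimes V$, and $R_1=R\otimes 1$, $R_2=1\otimes R$. For a *face model*, $R(u)$ acts on paths of length two in a graph and preserves their ends. Then $R_1$ and $R_2$ act on the first two and the last two steps of a path of length three. Equation (1) also makes sense for $R(u)\in\operatorname{End}(X\otimes X)$, where $X$ is an object of a tensor category.

Suppose that $R(u)=1+uh+O(u^2)$. The terms of degree three in (1) give the *Reshetikhin condition*

$$[h_1+h_2,[h_1,h_2]]=y_2-y_1\quad\text{for some two-site operator } y.\tag{2}$$

Each higher odd degree gives a further condition on $h$.

The conjecture that (2) implies all the further conditions goes back to [KS, OH, JM1]. Jimbo and Miwa went on to classify certain face models with three and four states [JM2], and Kennedy [K] used (2) to search for isotropic spin chains. Hokkyo [H] proved that a spin chain with diagonalizable Hamiltonian which satisfies (2) has a sequence of commuting local charges. Sanatani, Shiraishi and Ishii [SSI] then proved the conjecture for vertex models with $\dim V<\infty$, assuming that the periodic Hamiltonians are diagonalizable.

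For face models and anyon chains the state space is not a tensor product. Versions of (2) serve as the test of integrability for such chains [CLP, CL, BCL], but to our knowledge sufficiency has remained open. It does not follow from [SSI] by embedding paths in a tensor product; see the remark in Section 1.3.

Our goal is to prove sufficiency for all these models. In particular, we obtain a criterion for Baxterization in the sense of Jones [J], stated in terms of the Hamiltonian, in every subfactor planar algebra.

In Chapter 1 we describe the setting and state the results.

In Chapter 2 we prove an operator version of the Livšic theorem [L]: a local operator whose sums of translates grow sublinearly is a coboundary. We deduce that in the Lie algebra of local charges, $[\xi,[\xi,\zeta]]=0$ implies $[\xi,\zeta]=0$ whenever $\xi$ is self-adjoint. This replaces the finite dimensional linear algebra of [H, SSI].

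In Chapter 3 we solve (1) degree by degree. This scheme and the four-strand identity of Section 3.2 come from [SSI], and the use of a double commutator comes from [H]. Our argument uses only open chains, and needs neither a trace over an auxiliary space nor a boost operator.

In Chapter 4 we prove convergence. In Chapter 5 we treat diagonalizable Hamiltonians on finite graphs and give the counterexamples.

**Remark.** We consider only nearest neighbor Hamiltonians and an additive spectral parameter.

## 1. Path algebras and the main results

### 1.1. Labelled graphs

Let $\mathcal C$ be a strict rigid C\*-tensor category with $\operatorname{End}(\mathbf 1)=\mathbb C$. We use the following standard facts [NT, Chapter 2].

- The algebras $\operatorname{End}(X)$ are finite dimensional and carry faithful positive traces $\operatorname{Tr}$, with $\operatorname{Tr}(f\otimes g)=\operatorname{Tr}f\cdot\operatorname{Tr}g$.
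- There are left and right partial traces. They are completely positive and preserve $\operatorname{Tr}$.

We put $\dim X=\operatorname{Tr}(\mathrm{id}_X)$ and write $\operatorname{tr}_X$ for the (partial) trace over $X$ divided by $\dim X$.

Let $\Gamma$ be a directed graph with at least one edge. Loops, multiple edges and infinite valences are allowed. We always assume that $\Gamma$ is **strongly connected**. Let each edge $e$ carry a nonzero object $X_e$ of $\mathcal C$. For a path $p=e_1\cdots e_n$ put $X_p=X_{e_1}\otimes\cdots\otimes X_{e_n}$.

Let $M_n$ be the space of all matrices $f=(f_{pp'})$, where $p,p'$ are paths of length $n$ with the same beginning and the same end, and $f_{pp'}\in\operatorname{Hom}(X_{p'},X_p)$. The entries indexed by paths from $a$ to $b$ form the *block* $(a,b)$. The space $M_0$ consists of the functions on vertices.

A finite principal submatrix of a block is an endomorphism of a finite direct sum of objects $X_p$, so it has a norm. Let $\|f\|$ be the supremum of these norms, and let

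$$A_n=\{f\in M_n:\|f\|<\infty\}.$$

This is a unital C\*-algebra. We denote its unit by $1_n$ or $1$.

For $f\in M_m$ and $g\in M_n$ define $f\otimes g\in M_{m+n}$ by $(f\otimes g)_{pw,p'w'}=f_{pp'}\otimes g_{ww'}$. The entry is zero if $p$ and $p'$ have different ends. The maps $f\mapsto f\otimes 1_n$ and $g\mapsto 1_m\otimes g$ are unital $*$-embeddings of $A_m$ and $A_n$ into $A_{m+n}$, with commuting images.

For $c\in M_k$ we write $c_j=1_{j-1}\otimes c\otimes 1$, and

$$S_L(c)=\sum_{j=1}^{L-k+1}c_j\in M_L,\qquad \delta c=c_1-c_2\in M_{k+1}.\tag{1.1.1}$$

**Definition.** A *formal R-matrix with Hamiltonian* $h\in A_2$ is a series $R(u)=1+uh+\cdots\in A_2[[u]]$ which satisfies (1) in $A_3[[u,v]]$.

### 1.2. Examples

We speak of a *face model* when $\mathcal C$ is the category of finite dimensional Hilbert spaces and all $X_e=\mathbb C$. The first four examples are of this kind.

1. If $\Gamma$ has one vertex, then $A_n$ is the algebra of bounded operators on $V^{\otimes n}$. Here $V$ is the Hilbert space spanned by the loops, and it may have any dimension.

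2. If $\Gamma$ has no multiple edges, we get interaction-round-a-face models, such as those of [ABF].

3. Let $V$ be a finite dimensional Hilbert space with an orthonormal basis of weight vectors whose weights sum to zero. Let the vertices form a coset of the group generated by the weights. Draw an edge $\lambda\to\lambda-\mu$ for each basis vector of weight $\mu$. Elements of $A_n$ are bounded functions of the initial vertex $\lambda$, with values in the operators of weight zero on $V^{\otimes n}$. We have $R_1=R^{12}(u,\lambda)$ and $R_2=R^{23}(u,\lambda-\mathrm{wt}^{(1)})$. So (1) is the braid form of Felder's dynamical Yang–Baxter equation [F]; compare the categorical reading of that equation in [EV, Chapter 3].

4. Let $\Gamma$ be a star with $N$ leaves and edges in both directions. Then $R(u)$ is a pair of $N\times N$ matrices $\overline W(u),W(u)$. Equation (1) consists of the star-triangle relation
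$$\sum_d\overline W_{ad}(u)W_{dc}(u+v)\overline W_{db}(v)=W_{ac}(v)\overline W_{ab}(u+v)W_{bc}(u)$$
and its mirror image.

5. If $\Gamma$ is a single loop labelled by $X\in\mathcal C$, then $A_n=\operatorname{End}(X^{\otimes n})$. This is an anyon chain. The category need not be braided or have finitely many simple objects.

6. Every subfactor planar algebra $P$ comes from an inclusion of two copies of one factor [PS]. Label a cycle of length two by the corresponding bimodule and its dual. Then $A_n=P_{n,+}\oplus P_{n,-}$.

### 1.3. Statement of results

For $h\in A_2$ put $H_L=S_L(h)$ and $E_L=S_L([h_1,h_2])$. Up to a constant factor, $E_L$ is the total energy current of the chain with Hamiltonian $H_L$.

**Theorem 1.1.** *Let $h\in A_2$ be self-adjoint. The following conditions are equivalent.*

(i) *$\|[H_L,E_L]\|=o(L)$ as $L\to\infty$.*

(ii) *Condition (2) holds with some $y\in A_2$.*

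(iii) *There is a formal R-matrix with Hamiltonian $h$.*

*This R-matrix is unique up to a scalar factor $1+O(u^2)$.*

Theorem 1.1 is proved in Section 3.4.

**Theorem 1.2.** *Let $h$ be self-adjoint and satisfy these conditions.*

1. *The scalar factor can be chosen so that $R(u)R(-u)=1$, the coefficients of $R$ are self-adjoint, and every block of $R(u)$ converges for*
$$|u|<\frac1{64\,\|h\|}.$$
*Thus $R(u)$ is unitary for imaginary $u$ in this disc, and (1) holds whenever $u,v,u+v$ lie in the disc.*

2. *If $\Gamma$ is finite, then for a suitable scalar factor $R(u)$ is an entire function.*

Theorem 1.2 is proved in Chapter 4.

**Corollary 1.1.** *If $\Gamma$ is finite, the self-adjoint Hamiltonians of solutions of (1) with $R(0)=1$ are the common zeros of finitely many homogeneous cubic forms.*

Indeed, (2) says that a cubic expression in $h$ vanishes in the finite dimensional space $A_3/\delta A_2$.

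For a face model on a finite graph, self-adjointness can be weakened. Let $c\in A_k$ and $L>k$. Denote by $S_L^{\rm per}(c)$ the sum of the $L$ cyclic translates of $c$, acting on the span of all closed paths of length $L$.

**Theorem 1.3.** *Consider a face model on a finite graph. Let $h\in A_2$ be such that $S_L^{\rm per}(h)$ is diagonalizable for all large $L$. Then each of the conditions (ii), (iii) is equivalent to*

(i′) *$S_L^{\rm per}(h)$ commutes with $S_L^{\rm per}([h_1,h_2])$ for all large $L$.*

*If these conditions hold, the R-matrix can be chosen entire.*

Theorem 1.3 is proved in Section 5.1. For a graph with one vertex it is the theorem of [SSI].

**Remark.** Consider a face model on a finite graph with at least two vertices. Let $V$ be the span of the edges, and extend a self-adjoint $h$ by zero to $V\otimes V$. This extension satisfies (2) only if $[h_1,h_2]=0$.

To see this, sum (2) around a ring of five sites. Restrict to a block of paths of length three followed by two edges, chosen so that the path is not continued at either end. The result is $[h_1+h_2,[h_1+h_2,h_2]]=0$. Since $h_1+h_2$ is self-adjoint, this forces $[h_1,h_2]=0$.

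## 2. Local charges

### 2.1. The operator $\delta$

For every vertex $b$ choose an edge $\varepsilon(b)$ beginning at $b$. Define $r:M_{n+1}\to M_n$ by

$$r(f)_{pp'}=(\mathrm{id}\otimes\operatorname{tr}_{X_{\varepsilon(b)}})(f_{p\varepsilon(b),\,p'\varepsilon(b)}),$$

where $b$ is the end of $p$. On $A_{n+1}$ this is a unital positive contraction. We have $r(f\otimes1_1)=f$, and $r(1_1\otimes g)=1_1\otimes r(g)$ for $g\in M_m$ with $m\ge1$.

For $c\in M_{k+1}$ put

$$Jc=\sum_{i=1}^k1_{i-1}\otimes r^i(c)\in M_k.$$

Then $\|Jc\|\le k\|c\|$. The next lemma adapts Kennedy's inversion formula [K].

**Lemma 2.1.** *For $y\in M_k$, $k\ge1$, we have*

$$y=J\delta y+1_k\otimes r^k(y).\tag{2.1.1}$$

*If $\delta y=0$, then $y$ is a scalar.*

*Proof.* For $1\le i\le k$ we have $r^i(\delta y)=r^{i-1}(y)-1_1\otimes r^i(y)$. So the sum defining $J\delta y$ telescopes to give (2.1.1).

If $\delta y=0$, then $y=1_k\otimes f$ for a function $f$ on vertices. The matrix $\delta(1_k\otimes f)$ is diagonal, with entry $f(a)-f(b)$ on a path whose last edge is $a\to b$. Every edge occurs in this way, so $f$ is constant. $\square$

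### 2.2. An operator Livšic theorem

**Proposition 2.1.** *Let $c\in A_k$, $k\ge2$, and suppose that $\|S_L(c)\|=o(L)$. Then $c=\delta y$ for some $y\in M_{k-1}$. Moreover, there is a function $f$ on vertices such that $y-1_{k-1}\otimes f\in A_{k-1}$ and*

$$\sup_{L\ge k}\|S_L(c)-(f\otimes1_L-1_L\otimes f)\|<\infty.\tag{2.2.1}$$

*Proof.* By a *density* we mean a positive matrix $d$ with $\operatorname{Tr}d=1$ which has finitely many nonzero entries, all in one block. Here $\operatorname{Tr}$ is the sum of the traces of the diagonal entries. We have $|\operatorname{Tr}(dg)|\le\|g\|$.

A tensor product of densities in consecutive blocks is a density. For such a product,

$$\operatorname{Tr}\big((d'\otimes d\otimes d'')(1\otimes g\otimes1)\big)=\operatorname{Tr}(dg).\tag{2.2.2}$$

For a path $p$, let $\pi_p$ be the density whose only nonzero entry is $\mathrm{id}/\dim X_p$ at $(p,p)$.

Fix a vertex $o$ and a closed path $\gamma$ at $o$ of length at least $k$. For each vertex $a$ choose a path $p_a$ from $o$ to $a$ which begins with $\gamma$, and a path $p^a$ from $a$ to $o$ which ends with $\gamma$.

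Let $m\ge k-1$, and let $d\in A_m$ be a density in the block $(a,b)$. Put

$$D=\pi_{p_a}\otimes d\otimes\pi_{p^b}\in A_l,\qquad l=|p_a|+m+|p^b|.$$

This density lies in the block $(o,o)$, so $D^{\otimes N}$ is a density for every $N$.

Each term of $S_{Nl}(c)$ either lies within one copy of $D$ or crosses a junction of two copies. In the second case it lies within the two copies of $\gamma$ which meet there. By (2.2.2),

$$\operatorname{Tr}\big(D^{\otimes N}S_{Nl}(c)\big)=N\operatorname{Tr}(DS_l(c))+(N-1)\kappa,$$

where $\kappa$ depends only on $c$ and $\gamma$. The left side is $o(N)$. Hence

$$\operatorname{Tr}(DS_l(c))+\kappa=0.\tag{2.2.3}$$

Since $m\ge k-1$, no term of $S_l(c)$ meets both $p_a$ and $p^b$. Define $\alpha,\beta\in M_{k-1}$ on paths $w,w'$ from $a$ to $b$ by

$$\alpha_{ww'}=(\operatorname{tr}_{X_{p_a}}\otimes\mathrm{id})\big(S_{|p_a|+k-1}(c)_{p_aw,\,p_aw'}\big),$$

$$\beta_{ww'}=(\mathrm{id}\otimes\operatorname{tr}_{X_{p^b}})\big(S_{|p^b|+k-1}(c)_{wp^b,\,w'p^b}\big).$$

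These matrices collect the terms which meet $p_a$ and $p^b$ respectively. They do not depend on $m$ or $d$. Equation (2.2.3) becomes

$$\operatorname{Tr}\big(d\,(S_m(c)+\alpha\otimes1+1\otimes\beta+\kappa)\big)=0.$$

Densities span the matrices with finitely many nonzero entries, and the trace is faithful. Therefore

$$S_m(c)+\alpha\otimes1+1\otimes\beta+\kappa=0\qquad(m\ge k-1).$$

For $m=k-1$ this says that $\beta=-\alpha-\kappa$. For $m=k$ it then says that $c=\delta y$ with $y=-\alpha$.

Put $f=r^{k-1}(y)$. By Lemma 2.1, $y-1_{k-1}\otimes f=Jc$ is bounded. The matrix $\delta(1_{k-1}\otimes f)=c-\delta Jc$ is also bounded, so the increments of $f$ along edges are bounded. Hence $y-f\otimes1_{k-1}$ is bounded too. Since $S_L(c)=y\otimes1-1\otimes y$, we obtain (2.2.1). $\square$

On an infinite graph the function $f$ can be unbounded. In Section 2.4 we exclude this in the cases we need.

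### 2.3. The Lie algebra of local charges

Consider sequences $(g_L)$ with $g_L\in A_L$, identifying two sequences if they agree for large $L$. They form a $*$-algebra.

Let $\mathfrak b$ be the span of the sequences $\alpha\otimes1_{L-k}$ and $1_{L-k}\otimes\alpha$, where $k\ge1$ and $\alpha\in A_k$. We call its elements *boundary terms*. Let $\mathfrak l$ be the span of $\mathfrak b$ and the sequences $S_L(c)$, $c\in A_k$.

Operators on disjoint sets of sites commute, so $[\mathfrak l,\mathfrak b]\subset\mathfrak b$. For the same reason, for $x\in A_k$ and $z\in A_m$,

$$[S_L(x),S_L(z)]\equiv S_L(w)\pmod{\mathfrak b},\qquad w=\sum_{j=1}^{k+m-1}[x_j,z_k]\in A_{2k+m-2}.\tag{2.3.1}$$

Thus $\mathfrak l$ is a Lie algebra and $\mathfrak b$ is an ideal. Both are stable under $*$.

**Definition.** The *Lie algebra of local charges* is $\mathfrak g=\mathfrak l/\mathfrak b$. The class of the sequence $S_L(c)$ is denoted by $\bar c$.

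We have $\overline{c\otimes1}=\overline{1\otimes c}=\bar c$, so every element of $\mathfrak g$ has the form $\bar c$. The element $\bar1$ is central. It is nonzero, because boundary terms are bounded in $L$.

**Lemma 2.2.** *Let $c\in A_k$, $k\ge2$. Then $\bar c=0$ if and only if $c\in\delta A_{k-1}$.*

*Proof.* If $y\in A_{k-1}$, then $S_L(\delta y)=y\otimes1-1\otimes y$ is a boundary term.

Conversely, if $\bar c=0$ then $S_L(c)$ is bounded, and Proposition 2.1 applies. Any two vertices are joined by arbitrarily long paths, so (2.2.1) shows that $f$ is bounded. Hence $y\in A_{k-1}$. $\square$

### 2.4. Commutators with a self-adjoint charge

**Proposition 2.2.**

1. *Let $x\in A_k$ be self-adjoint and $z\in A_m$. If $\|[S_L(x),S_L(z)]\|=o(L)$, then $[\bar x,\bar z]=0$.*

2. *Let $\xi,\zeta\in\mathfrak g$ and $\xi^*=\pm\xi$. If $[\xi,[\xi,\zeta]]=0$, then $[\xi,\zeta]=0$.*

*Proof.* 1. We may assume $k\geq 2$. Put $Y_L=S_L(x)$ and $Z_L=S_L(z)$. Apply Proposition 2.1 to the element $w$ of (2.3.1). We get $w=\delta y$, a function $f$, and a constant $C$ such that for all large $L$, in every nonempty block $(a,b)$,

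$$\|[Y_L,Z_L]-(f(a)-f(b))\|\le C.\tag{2.4.1}$$

Let $\lambda$ be a point of the spectrum of $Y_L$ in this block. Since $Y_L$ is self-adjoint, the C\*-algebra of the block has a state $\psi$ with $\psi((Y_L-\lambda)^2)=0$. By the Cauchy–Schwarz inequality, $\psi([Y_L,Z_L])=0$.

Applying $\psi$ to (2.4.1) gives $|f(a)-f(b)|\le C$ for all vertices $a,b$. So $f$ and $y$ are bounded, and $\bar w=0$.

2. After multiplying $\xi$ by $\sqrt{-1}$ if necessary, we can write $\xi=\bar x$ with $x$ self-adjoint. Let $\zeta=\bar z$, and keep the notation above. We have $\|Z_L\|=O(L)$ and $\|[Y_L,[Y_L,Z_L]]\|=O(1)$.

Taylor's formula for $t\mapsto e^{itY_L}Z_Le^{-itY_L}$ gives Landau's inequality

$$t\,\|[Y_L,Z_L]\|\le2\|Z_L\|+\frac{t^2}2\,\|[Y_L,[Y_L,Z_L]]\|\qquad(t>0).$$

Taking $t=\sqrt L$, we find that $\|[Y_L,Z_L]\|=O(\sqrt L)$. Now part 1 applies. $\square$

## 3. Construction of the formal R-matrix

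### 3.1. The defect

Let $R(u)=1+uh+\cdots$ be any series in $A_2[[u]]$. Its *defect* $F(u,v)$ is the left side of (1) minus the right side. Clearly $F(u,0)=0$. We write $O_n$ for a series all of whose terms have total degree at least $n$, and put

$$C_n(u,v)=(u+v)^n-u^n-v^n.$$

If $R$ is replaced by $R+u^ny+O_{n+1}$, where $n\ge2$, then

$$F\ \text{ is replaced by }\ F-C_n\,\delta y+O_{n+1}.\tag{3.1.1}$$

Direct expansion shows that the defect of $e^{uh}$ is

$$-\tfrac16\,C_3\,[h_1+h_2,[h_1,h_2]]+O_4.\tag{3.1.2}$$

In Sections 3.2 and 3.3 we assume that

$$F=\Omega(u,v)+O_{n+1},\qquad\Omega\text{ homogeneous of degree }n\ge3.\tag{3.1.3}$$

Let $n\omega\in A_3$ be the coefficient of $u^{n-1}v$ in $\Omega$.

### 3.2. The four-strand identity

**Lemma 3.1.** *We have $\Omega=C_n\,\omega+\sigma$, where $\sigma(u,v)$ is a polynomial with scalar coefficients.*

*Proof.* To a reduced word in the symmetric group on four letters we assign an element of $A_4[[z_1,\dots,z_4]]$. Start with the arrangement $1234$ and read the word from left to right. A letter $i$ exchanges the labels $\mu<\nu$ in places $i,i+1$, and contributes the factor $R_i(z_\mu-z_\nu)$.

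The move $13\leftrightarrow31$ does not change the product. Consider a move $121\to212$ or $232\to323$ on labels $\mu<\nu<\tau$. Modulo $O_{n+1}$, it subtracts $\Omega^{\mu\nu\tau}_1$ or $\Omega^{\mu\nu\tau}_2$ respectively, where $\Omega^{\mu\nu\tau}=\Omega(z_\mu-z_\nu,z_\nu-z_\tau)$.

Compare the two sequences of moves

$$121321\to212321\to213231=231213\to232123\to323123=321323,$$

$$121321=123121\to123212\to132312=312132\to321232\to321323.$$

They give

$$\Omega^{123}_1+\Omega^{124}_2+\Omega^{134}_1+\Omega^{234}_2=\Omega^{234}_1+\Omega^{134}_2+\Omega^{124}_1+\Omega^{123}_2.$$

This says that $\delta$ annihilates

$$\Omega(u,v)-\Omega(u,v+w)+\Omega(u+v,w)-\Omega(v,w).$$

By Lemma 2.1, this polynomial has scalar coefficients. Differentiate it in $w$ at $w=0$. Modulo scalars we get

$$\partial_v\Omega(u,v)\equiv n\omega\big((u+v)^{n-1}-v^{n-1}\big).$$

Since $\Omega(u,0)=0$, the lemma follows. $\square$

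### 3.3. The charges of a series

Put $T_L(u)=R_1(u)R_2(u)\cdots R_{L-1}(u)\in A_L[[u]]$.

**Lemma 3.2.** *Each coefficient of $\log T_L(u)$, regarded as a sequence in $L$, belongs to $\mathfrak l$.*

*Proof.* For a nonempty set $B\subset\{1,\dots,L-1\}$ put

$$Z_B=\sum_{B'\subset B}(-1)^{|B\setminus B'|}\log\prod_{j\in B'}R_j(u),$$

where the products are taken in increasing order. By inclusion and exclusion, $\log T_L=\sum_BZ_B$.

Expand $Z_B$ in the variables $R_j-1$. Only monomials which involve every $j\in B$ survive, so $Z_B=O_{|B|}$.

If $B$ is not an interval, it splits into two nonempty parts whose factors commute. The logarithms are then additive over the two parts, and $Z_B=0$. Hence

$$\log T_L=\sum_{k\ge1}S_L(Z_{\{1,\dots,k\}}),\qquad Z_{\{1,\dots,k\}}\in u^kA_{k+1}[[u]].\qquad\square$$

Let $q(u)=\sum_{i\ge1}q_iu^i\in\mathfrak g[[u]]$ be the class of $\log T_L(u)$. Then $q_1=\bar h$.

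**Proposition 3.1.** *Under the assumption (3.1.3),*

$$[q(s),q(v)]=\overline{\Omega(s-v,v)}+O_{n+1}.\tag{3.3.1}$$

*Proof.* Put $u=s-v$. Modulo $O_{n+1}$,

$$R_j(u)\cdot R_{j+1}(s)R_j(v)\equiv R_{j+1}(v)R_j(s)\cdot R_{j+1}(u)+\Omega(u,v)_j.\tag{3.3.2}$$

Let $\Pi(s,v)$ be the product of the factors $R_{j+1}(s)R_j(v)$ for $j=1,\dots,L-2$, in increasing order. Commuting distant factors gives

$$\Pi(s,v)=R_1(s)^{-1}\,T_L(s)\,T_L(v)\,R_{L-1}(v)^{-1}.$$

Using (3.3.2) successively for $j=1,\dots,L-2$, we obtain

$$R_1(u)\,\Pi(s,v)=\Pi(v,s)\,R_{L-1}(u)+S_L(\Omega(u,v))+O_{n+1}.$$

So the logarithms of the two products in this formula also differ by $S_L(\Omega(u,v))+O_{n+1}$.

We compute these logarithms by the Campbell–Hausdorff formula. The coefficients of $\log T_L$ lie in $\mathfrak l$, and those of $\log R_1$ and $\log R_{L-1}$ lie in the ideal $\mathfrak b$. Writing $\star$ for the Campbell–Hausdorff product, we get in $\mathfrak g[[s,v]]$

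$$q(s)\star q(v)-q(v)\star q(s)=\overline{\Omega(s-v,v)}+O_{n+1}.$$

The left side is $[q(s),q(v)]$ plus iterated brackets of this element with $q(s)$ and $q(v)$. Each further bracket raises the degree. It follows first that $[q(s),q(v)]=O_n$, and then that (3.3.1) holds. $\square$

In particular, the charges $q_i$ of a formal R-matrix commute with each other.

### 3.4. Proof of Theorem 1.1

**Equivalence of (i) and (ii).** Put $c=[h_1+h_2,[h_1,h_2]]$. Since $[h_j,h_{j+2}]=0$, the Jacobi identity gives

$$[h_j,[h_{j+1},h_{j+2}]]+[h_{j+2},[h_j,h_{j+1}]]=0.$$

Hence $[H_L,E_L]=S_L(c)$. If (ii) holds, this sequence is bounded. If (i) holds, then $\bar c=0$ by Proposition 2.2(1), and (ii) follows from Lemma 2.2.

**Uniqueness.** Suppose that two formal R-matrices with Hamiltonian $h$ first differ by $u^ny$. By (3.1.1) we have $\delta y=0$, so $y$ is a scalar. It can be removed by a scalar factor $1+O_n$. Repeating this proves uniqueness.

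**(iii) implies (ii).** The same argument in degree two shows that, after a scalar change, $R=e^{uh}+u^3y/6+O_4$ for some $y\in A_2$. Then (3.1.1) and (3.1.2) give $c=-\delta y$, which is (2).

**(ii) implies (iii).** For each $n\ge4$ we construct an odd polynomial $\rho(u)=uh+\cdots$ with self-adjoint coefficients in $A_2$, such that $R=e^\rho$ has defect $O_n$.

The element $c$ is self-adjoint, so we may take $y$ in (2) to be self-adjoint. Then $\rho=uh+u^3y/6$ serves for $n=4$.

Suppose that $\rho$ is given for some $n\ge4$, and use the notation (3.1.3). By Proposition 3.1 and Lemma 3.1,

$$[q_i,q_j]=0\qquad(i+j<n),\tag{3.4.1}$$

$$[q_i,q_j]\equiv(-1)^{j+1}\binom nj\,\bar\omega\pmod{\mathbb C\bar1}\qquad(i+j=n).\tag{3.4.2}$$

Taking adjoints of coefficients, we have $T_L(u)^*=T_L(-u)^{-1}$. So $q_i^*=(-1)^{i+1}q_i$, and Proposition 2.2(2) applies with $\xi=q_i$.

By (3.4.1), $q_1$ commutes with $q_2$ and with $q_{n-2}$. Hence it commutes with their bracket, and by (3.4.2) it commutes with $\bar\omega$. Using (3.4.2) again, we get $[q_1,[q_1,q_{n-1}]]=0$. Proposition 2.2(2) now gives

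$$[q_1,q_{n-1}]=0.\tag{3.4.3}$$

It follows that $\bar\omega\in\mathbb C\bar1$. So every bracket in (3.4.2) lies in $\mathbb C\bar1$ and is central. A second use of Proposition 2.2(2) gives

$$[q_i,q_j]=0\qquad(i+j=n).\tag{3.4.4}$$

By (3.3.1), every coefficient of $\Omega$ now has zero class in $\mathfrak g$. In particular $\bar\omega=0$, and then $\sigma=0$ because $\bar1\ne0$. By Lemma 2.2,

$$\Omega=C_n\,\delta y'\quad\text{for some }y'\in A_2.$$

It remains to check the symmetries. Since $R(u)R(-u)=1$, the substitution $(u,v)\mapsto(-v,-u)$ replaces each side of (1) by its inverse. Hence $\Omega(-v,-u)=-\Omega(u,v)$. For even $n$ this forces $\Omega=0$, and we keep $\rho$.

We also have $\Omega(u,v)^*=\Omega(v,u)$. So $\delta y'$ is self-adjoint, and we may take $y'$ self-adjoint. For odd $n$ we replace $\rho$ by $\rho+u^ny'$. By (3.1.1), the new defect is $O_{n+1}$.

The limit of these series is a formal R-matrix. It has self-adjoint coefficients and satisfies $R(u)R(-u)=1$. Theorem 1.1 is proved. $\square$

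## 4. Convergence

On an infinite graph the norm of $\delta y$ need not control the norm of $y$ modulo scalars. It does control commutators with $y$, and this is enough.

### 4.1. A majorant

Let $R$ be a formal R-matrix with Hamiltonian $h\ne0$. (For $h=0$ we take $R=1$.) Put

$$K=R^{-1}R',\qquad G=\delta K,\qquad U=\operatorname{Ad}R_1^{-1},\qquad W=\operatorname{Ad}R_2.$$

Here $U$ and $W$ are series whose coefficients are bounded operators on $A_3$.

**Lemma 4.1.** *The series $G,U,W$ converge in norm for $|u|<1/(64\|h\|)$.*

*Proof.* Differentiate (1) in $v$ at $v=0$. Multiply by $R_1^{-1}$ on the left and by $R_2^{-1}$ on the right. This gives the Sutherland equation

$$K_1-W(K_2)=W(h_1)-U(h_2).$$

By Lemma 2.1,

$$K=JG+1_2\otimes f,\qquad f=r^2(K).\tag{4.1.1}$$

The coefficients of $1_3\otimes f$ are central in $A_3$. Therefore

$$G=(W-1)\big((JG)_2\big)+W(h_1)-U(h_2).\tag{4.1.2}$$

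We also have $U'=-\operatorname{ad}K_1\circ U$ and $W'=W\circ\operatorname{ad}K_2$, where

$$\operatorname{ad}K_2=\operatorname{ad}(JG)_2,\qquad\operatorname{ad}K_1=\operatorname{ad}K_2+\operatorname{ad}G.$$

Write $B\ll b$ if the norms of the coefficients of $B$ are at most the corresponding coefficients of $b$. Let $g(u)$ be the series of the norms of the coefficients of $G$, and let $m=\exp(6\int_0^ug)$.

Since $JG\ll2g$, both $\operatorname{ad}K_1$ and $\operatorname{ad}K_2$ are $\ll6g$. So $U-1\ll m-1$ and $W-1\ll m-1$. By (4.1.2),

$$g\ll2(m-1)g+2\|h\|m.$$

The coefficient of $u^n$ on the right is a polynomial, with nonnegative coefficients, in the coefficients of $g$ of degree less than $n$. By induction, $g\ll\tilde g$ and $m\ll\tilde m$, where $\tilde g,\tilde m$ solve the same system with equality. For this system

$$\tilde m'=\frac{12\|h\|\,\tilde m^2}{3-2\tilde m},\qquad\text{so that}\qquad3-\frac3{\tilde m}-2\log\tilde m=12\|h\|u.$$

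On the interval $1\le\tilde m<3/2$ the left side of the last equation has positive derivative. It increases from $0$ to $1-2\log(3/2)>0.189>12/64$.

So $\tilde m$ continues analytically along the segment $[0,1/(64\|h\|)]$. Its coefficients are nonnegative, so by Pringsheim's theorem it converges in the stated disc. So does $\tilde g$, because $\tilde g\ll\tilde m'/6$. $\square$

### 4.2. Proof of Theorem 1.2

**Part 1.** Let $R$ be the series constructed in Section 3.4. Fix a vertex $o$, and define a state on $A_2$ by $\varphi(y)=r^2(y)(o)$. From $R(u)R(-u)=1$ and self-adjointness we get

$$K(-u)=R(u)K(u)R(u)^{-1}=K(u)^*.$$

So the even part of $\varphi(K(u))$ has real coefficients. Multiplying $R$ by the exponential of a real odd series $O_3$, we can make this even part equal to the constant $\varphi(h)$. This preserves both symmetries of $R$.

The odd part of $\varphi(K(u))$ converges in the disc of Lemma 4.1, because

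$$\big(K(u)-K(-u)\big)_2=(1-W)\big((JG)_2\big).$$

Thus in (4.1.1) the series $f(o)=\varphi(K)$ converges. The increments of $f$ along edges are entries of $G-\delta JG$, so they converge too. Hence $f(a)$ converges for every vertex $a$.

It follows that $K$ converges in every block. So do $K_2=(JG)_2+1_3\otimes f$ and $K_1=K_2+G$. The linear equation $R'=RK$ now shows that every block of $R$, $R_1$ and $R_2$ is holomorphic in the disc. The remaining assertions follow from the identities of formal series by analytic continuation.

**Part 2.** For finite $\Gamma$ the algebras $A_n$ are finite dimensional. The function $N(u)=R(u)/\varphi(R(u))$ solves (1) near zero.

Suppose that $N$ is meromorphic in a disc $|u|<t$. Consider the meromorphic family of linear maps

$$\Lambda(u):A_2\to A_3,\qquad\Lambda(u)Z=N_1(u)Z_2N_1(u)-N_2(u)Z_1N_2(u).$$

The kernel of $\Lambda(0)=-\delta$ is one dimensional. For small $u$ the kernel of $\Lambda(u)$ contains $N(2u)$. So over the field of meromorphic functions on the disc, the kernel of $\Lambda$ is one dimensional. It has a generator $Z(u)$ with $\varphi(Z)=1$, and $Z(u)=N(2u)$ near zero.

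Thus $N$ is meromorphic for $|u|<2t$, and by repetition on all of $\mathbb C$. Finally, multiply $N$ by an entire function $1+u\varphi(h)+\cdots$ which cancels its poles. Theorem 1.2 is proved. $\square$

## 5. Other classes of Hamiltonians

### 5.1. Proof of Theorem 1.3

We have $S_L^{\rm per}(c\otimes1)=S_L^{\rm per}(c)$ and $S_L^{\rm per}(\delta y)=0$. For large $L$, formula (2.3.1) holds exactly for periodic sums. By Lemma 2.2, the rule $\bar c\mapsto(S_L^{\rm per}(c))_L$ therefore defines a Lie algebra homomorphism on $\mathfrak g$. As before, sequences which agree for large $L$ are identified.

This homomorphism is injective. Suppose that $S_L^{\rm per}(c)=0$ for all $L\ge L_0$. In the proof of Proposition 2.1 take $\gamma$ of length at least $\max(L_0,k)$. The left side of (2.2.3) equals $\operatorname{Tr}(DS_l^{\rm per}(c))$, so it vanishes. The rest of that proof gives $c=\delta y$, and $y$ is bounded because $\Gamma$ is finite.

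Since $[H_L,E_L]=S_L([h_1+h_2,[h_1,h_2]])$, injectivity and Lemma 2.2 show that (i′) is equivalent to (ii). The proof that (iii) implies (ii) did not use self-adjointness.

In the construction of Section 3.4, drop the requirement that the coefficients of $\rho$ be self-adjoint. Only (3.4.3) and (3.4.4) need new proofs.

For (3.4.3), the operator $\operatorname{ad}S_L^{\rm per}(h)$ is diagonalizable, so it has the same kernel as its square. For (3.4.4), the image of $\bar1$ is $L\cdot\mathrm{id}$. Its trace is nonzero for infinitely many $L$, so no nonzero multiple of $\bar1$ is a commutator.

We obtain a formal R-matrix with $R(u)R(-u)=1$. Chapter 4 applies to it, with the statements about adjoints and reality omitted. $\square$

### 5.2. Two counterexamples

Consider the face model on a graph with exactly one edge from $a$ to $b$ for all vertices $a,b$. A path of length $n$ is then a sequence of vertices numbered $0,\dots,n$. For a matrix $x$ indexed by vertices, let $x^{(j)}$ denote its action on the $j$-th member of the sequence.

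Let $s$ be a matrix and $t$ a diagonal matrix. Put $s'=[t,s]$, $s''=[t,s']$, and

$$h=t^{(0)}+s^{(1)}-t^{(2)}.\tag{5.2.1}$$

If there are infinitely many vertices, we work in this section with matrices having finitely many nonzero entries in each row and column, instead of bounded matrices. Lemma 2.1, the definition of $\mathfrak g$, and Sections 3.1–3.3 apply to them without change.

**Proposition 5.1.** *If $[s,s']=0$ and $[s',s'']\ne0$, then $h$ satisfies (2), but there is no formal R-matrix with Hamiltonian $h$.*

*Proof.* We have $[h_1,h_2]=-s'^{(1)}-s'^{(2)}$. Using $[s,s']=0$, we get

$$[h_1+h_2,[h_1,h_2]]=s''^{(2)}-s''^{(1)}.$$

So (2) holds with $y=s''^{(1)}$.

Suppose that a formal R-matrix exists. By (3.1.1), (3.1.2) and Lemma 2.1, it equals $\exp(uh+u^3y/6)+O_4$ after a scalar change. Modulo $O_4$, the operator $T_L(u)$ is then a tensor product of matrices acting on single members of the sequence. Away from the ends, each of these matrices is

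$$e^{-ut}\exp(us+u^3s''/6)\,e^{ut}.$$

Hence $q_2$ and $q_3$ are the classes of $-\sum_js'^{(j)}$ and $\frac23\sum_js''^{(j)}$. Their bracket is the class of $-\frac23\sum_j[s',s'']^{(j)}$.

This is not a boundary term. Indeed, choose a finitely supported unit vector in which $[s',s'']$ has nonzero expectation. In its tensor powers the expectation of the sum grows linearly, while that of a boundary term is eventually constant. So $[q_2,q_3]\ne0$, contrary to Proposition 3.1. $\square$

**Example 1.** Take three vertices, $t=\operatorname{diag}(1,0,-1)$, and $s=xx^T$ with $x=(1,\sqrt{-2},1)^T$. We have

$$x^Tx=x^Ttx=x^Tt^3x=0,\qquad x^Tt^2x=2.$$

This gives $ss'=s's=0$ and $[s',s'']=6(ts+st)\ne0$. So (2) is not sufficient for complex symmetric Hamiltonians of three-state face models.

**Example 2.** Take the vertex set $\mathbb Z_{\ge0}^2$, regarded as the standard basis of the Fock space of two oscillators $a,b$. Put

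$$s=2(a+a^*)+(b+b^*),\qquad t=a^*a-4\,b^*b.$$

Then $[s,s']=0$ and $[s',s'']=120$. Here $h$ is a real symmetric matrix, but it is unbounded. So (2) is not sufficient for unbounded Hermitian Hamiltonians, within the class of matrices with finite rows and columns.
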